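\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem*{mainthm}{Theorem \ref{thm_main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MR}{\mathcal{R}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\MV}{\mathcal{V}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\del}{\partial}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

\title{The classification of taut singularities in all characteristics}
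\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list all taut normal surface singularities over an algebraically closed field of any characteristic. This gives the exact set of
bad primes for every graph that is taut over $\C$. It also shows that a graph which is taut in a single positive characteristic is taut
over $\C$, which proves the converse of Sch\"uller's theorem. His conjectured cohomological characterization of tautness is false.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic exponent $p$, so that $p=1$ in characteristic zero. Let $S$ be a normal
two-dimensional singularity over $k$, that is, the spectrum of a complete normal noetherian local $k$-algebra of dimension two with
residue field $k$. Its dual graph $\Gamma$ records the genera and intersection numbers of the exceptional curves on the minimal good
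desingularization. One calls $S$, or $\Gamma$, \emph{taut over $k$} if $\Gamma$ determines $S$ up to $k$-isomorphism.

Laufer \cite{La} listed the graphs that are taut over $\C$, and Park and Shin \cite{PS} recently gave a new proof. Sch\"uller
\cite[Theorem 3.18]{Sc} showed that each of these graphs is taut in all but finitely many characteristics, and he conjectured the
converse. For a fixed $p>1$ the answer was known for special classes: rational double points (Artin \cite{Ar}), chains
(Lee and Nakayama \cite{LN}) and $F$-regular singularities (Tanaka \cite{Ta}). Wahl \cite[\S9]{Wa} treated rational singularities with
reduced fundamental cycle by a cohomological criterion, to which we return below.

We settle the question for all graphs and all $p$. The statement needs some terminology. The \emph{weight} of a vertex is minus its
self-intersection, and the \emph{determinant} of a subgraph is that of minus its intersection matrix. A \emph{node} is a vertex of
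valency three. An \emph{arm} is a chain $[c_1,\dots,c_r]$ leading from a node to an end of the graph; it is written by its weights,
starting next to the node. A \emph{leaf} is an arm with $r=1$. An arm is \emph{tame} if its determinant is prime to $p$, and
\emph{wild} otherwise. It is \emph{$j$-long} if
\[ r\ge j,\qquad c_1=\dots=c_{j-1}=2,\qquad\text{and the arm is wild in case } r=j.\]
A \emph{fork} is a pair of arms at the same node. Its \emph{type} is $t=2$ if neither arm is a tame leaf. Otherwise it consists of a
tame leaf $[m_1]$ and an arm $A$, and its type is
\[ t=\begin{cases} 3/2 &\text{if $A$ is $2$-long,}\\ 5/4 &\text{if $m_1=2$ and $A$ is a tame arm $[2,c]$,}\\
1&\text{in all other cases.}\end{cases}\]
A fork is \emph{thin} if it consists of two $2$-long arms, or of a tame leaf $[2]$ and a $4$-long arm, or of two leaves of which at
least one is tame.

Suppose that $\Gamma$ is a tree with two nodes. The possibly empty chain $[b_1,\dots,b_s]$ between them is the \emph{bridge}.
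Let $b_0,b_{s+1}$ be the weights of the nodes and $t,t'$ the types of their forks. Let $Q$ be the tridiagonal matrix with diagonal
\[ (b_0-t,\ b_1,\ \dots,\ b_s,\ b_{s+1}-t')\]
and entries $-1$ next to the diagonal. Let $\Gamma^*$ be the subgraph formed by the bridge, the forks of type $1$, and the nodes of
those forks.

\begin{mainthm}
The dual graph $\Gamma$ of a normal two-dimensional singularity is taut over $k$ if and only if all its vertices have genus zero and
valency at most three, and one of the following holds.
\begin{enumerate}
\item[(A)] $\Gamma$ is a chain or a cycle.
\item[(B)] $\Gamma$ is a tree with one node, of weight $b$. Either $b\ge3$; or $b=2$ and two arms form a fork of type $1$; or $b=2$, two
arms form a fork of type $5/4$, and the third arm is not $4$-long.
\item[(C)] $\Gamma$ is a tree with two nodes. Either $Q$ is positive definite, or $Q$ is positive semidefinite and singular and
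\begin{enumerate}
\item[(a)] every fork of type $1$ consists of two leaves;
\item[(b)] $\det\Gamma^*$ is prime to $p$;
\item[(c)] if both forks are thin, the determinant of the bridge is prime to $p$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

For $p=1$ this is Laufer's list in another form; our proof does not use his result. It follows that tautness in one
characteristic implies tautness over $\C$ (Corollary \ref{cor_compare}). Sch\"uller also conjectured that tautness forces
$H^1(P,\Theta_P)=0$ for plumbing schemes $P$ with multiplicities prime to $p$. We show that this holds for trees with one node and
fails, in every positive characteristic, for trees with two nodes (Proposition \ref{prop_plumbing}). The same examples show that the
vanishing in the criterion \cite[Theorem 9.1]{Wa} is not necessary for tautness when $p>1$, even if the fundamental cycle is reduced.

Tangent spaces are therefore not enough, and we work with the automorphism groups themselves. The method of successive
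approximation goes back to Grauert \cite{Gr} and Laufer. The graded model of a node is that of Pinkham \cite{Pi}, and the roots used
below are those of Demazure \cite{De}. Vector fields along arms were computed in \cite{La,Ta}, and over $\C$ the vector fields coming
from two nodes were compared along the bridge in \cite{La,PS}.

\section{Toric charts and the shape of a taut graph}

We construct singularities from formal surfaces by the following standard fact.

\begin{lem}\label{lem_realize}
Let $\FX$ be a regular two-dimensional noetherian formal scheme over $k$ whose reduced scheme is a connected projective curve $E$ with
negative definite intersection matrix. Then $\FX$ is the completion of a desingularization of the normal two-dimensional singularity
$\spec H^0(\FX,\MO)$.
\end{lem}
\begin{proof}
Let $Z$ be an anti-ample cycle. For all large $j$ the sheaf $\MO_Z(-jZ)$ is globally generated and has no $H^1$. So for large $j$
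finitely many global functions generate the ideal $\MO(-jZ)$. They make $\FX$ proper over a power series ring, with ample line bundle
$\MO(-Z)$. By \cite[5.4.5]{EGA}, $\FX$ is the completion of a projective scheme $X$, which is regular of dimension two. Let $X\to S$ be
the Stein factorization. Then $S$ is normal. It has dimension two, since otherwise the closed fibre would have self-intersection zero.
\end{proof}

We also glue formal surfaces at points. Consider formal surfaces along curves $C$ and $C'$, each with a marked branch through a point.
Identify the two complete local rings with one ring $O$, so that each curve corresponds to the marked branch of the other surface. Let
$I,I'\subset O$ be the ideals of $C,C'$. Glue the $n$-th thickenings along $\spec O/(I^n+I'^n)$. Since
\begin{equation}\label{eq_glue}
O/(I^n\cap I'^n)=O/I^n\times_{O/(I^n+I'^n)}O/I'^n,
\end{equation}
we obtain a formal surface along $C\cup C'$ with complete local ring $O$. Its completions along $C$ and $C'$ are the given ones.
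Conversely, a formal surface along $C\cup C'$ is recovered from these completions in this way.

Let $[b_1,\dots,b_s]$ be a chain with $s\ge0$ and all $b_j\ge2$. Put
\[ M=\{(u_0,\dots,u_{s+1})\in\Z^{s+2}\mid u_{j-1}+u_{j+1}=b_ju_j\text{ for }1\le j\le s\},\quad
\Lambda=\{u\in M\mid u_0,u_{s+1}\ge0\}.\]
The lattice $M$ has rank two. We write $v_j$ for the linear form $u\mapsto u_j$, and $N=\Hom(M,k)$. Any two consecutive $v_j$ form a
basis of the dual lattice, and
\begin{equation}\label{eq_mq}
v_{s+1}=mv_1-qv_0.
\end{equation}
Here $m$ is the determinant of the chain and $q$ that of $[b_2,\dots,b_s]$; for $s=0$ we have $(m,q)=(1,0)$. Let $e\in\Lambda$ be given
by $e_0=0$, $e_1=1$. The monomial belonging to $u$ is written $\chi^u$. The next lemma is essentially contained in \cite[\S2]{LN}.

\begin{lem}\label{lem_toric}
Let $E_1,\dots,E_s$ be a chain of exceptional rational curves with weights $b_j\ge2$ on a good desingularization $X$. Let
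$E_0,E_{s+1}$ be regular curves on $X$ that prolong it transversally at the two ends. Let $X\to Y$ contract the chain to a point $P$; if
$s=0$, let $P=E_0\cap E_1$. Then there is a homomorphism $u\mapsto f_u$ from $M$ to the non-zero rational functions such that
$\operatorname{div}f_u=\sum u_jE_j$ near the chain. Every such homomorphism induces an isomorphism
$k[[\Lambda]]\to\widehat\MO_{Y,P}$.
\end{lem}
\begin{proof}
The chain contracts to a rational singularity. The divisor $\sum u_jE_j$ has degree zero on $E_1,\dots,E_s$, so it is principal near the
chain \cite[Theorems 27.1 and 12.1]{Li}. Choose $f_u$ on a basis of $M$. Now let $(u_{j-1},u_j)=(1,0)$ and $(w_{j-1},w_j)=(0,1)$. Then
$f_u$ restricts to a coordinate on $E_j$, and $f_u,f_w$ are local equations of $E_{j-1},E_j$. So the $f_u$ define a morphism to the toric
surface with rays $v_0,\dots,v_{s+1}$, which is an isomorphism on the chain and on the complete local rings at its points. It is
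therefore an isomorphism of the completions along the chain. Take global sections.
\end{proof}

The base ring of $X$ is complete, so there is a regular curve meeting the exceptional divisor transversally in any one prescribed
smooth point and nowhere else. Hence the lemma shows that chains are taut.

\begin{prop}\label{prop_cycle}
Every negative definite cycle of rational curves is taut over $k$.
\end{prop}
\begin{proof}
If the cycle consists of two curves and one has weight $1$, contract that curve. Let $\FX$ be the completion along the cycle, and let
$\widetilde\FX$ be its infinite cyclic \'etale cover, with generating deck transformation $\gamma$. Its reduced scheme $\widetilde E$ is an
infinite chain with periodic weights $b_j\ge2$, not all equal to $2$. The conormal bundle $\ML$ of $\widetilde E$ has degrees $b_j-2$, so
$H^1(\widetilde E,\ML^i)=0$ for $i\ge0$. Hence a line bundle on $\widetilde\FX$ with all degrees zero is trivial.

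Define $M$ as above, using two-sided sequences. The homomorphisms $u\mapsto f_u$ with $\operatorname{div}f_u=\sum u_j\widetilde E_j$ form a
torsor under $K=\Hom(M,H^0(\widetilde\FX,\MO)^\times)$, with a compatible action of $\gamma$. The group $K$ has a complete filtration with
quotients $\Hom(M,k^\times)$ and $\Hom(M,H^0(\widetilde E,\ML^i))$ for $i\ge1$. We claim that $\gamma-1$ is surjective on each of them.

For the first quotient, $\gamma-1$ is injective on $M$ by negative definiteness, and $k^\times$ is divisible. For the others, restrict
sections to the $\gamma$-orbit of one crossing point. This restriction is surjective, because $\ML^i$ has positive degree on each period.
Its kernel and image are both of the form $\prod_{j\in\Z}\gamma^jW$. The same then holds after applying $\Hom(M,-)$, and $\gamma-1$ is
surjective on such a product.

So $\gamma-1$ is surjective on $K$, and the torsor has a fixed point. As in Lemma \ref{lem_toric}, this point identifies $\widetilde\FX$
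equivariantly with a toric formal scheme that depends only on the weights.
\end{proof}

Over $\C$ the following restriction is due to Laufer; see also \cite[\S2]{Wa}.

\begin{prop}\label{prop_shape}
A taut graph has only vertices of genus zero and valency at most three. It is a chain, a cycle, or a tree with one or two nodes.
\end{prop}
\begin{proof}
The first statement is \cite[Lemma 1.8]{Sc}. Let $\Gamma$ have $n$ vertices, $n_3$ nodes and first Betti number $\beta$. For a vertex of
weight $b$, complete the total space of $\MO_{\PR^1}(-b)$ along the zero section and mark one fibre for each edge. Glue these surfaces by
linear maps exchanging base and fibre coordinates. The gluing constants range over a torus of dimension $2(n-1+\beta)$, and every choice
gives a singularity with graph $\Gamma$.

An isomorphism between two of them that fixes the graph induces an automorphism of each pointed curve with its normal bundle, and these
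automorphisms transform the gluing constants into each other. They act on the tangent and normal lines at the marked points through a
torus. This torus has dimension one for a node and at most two for any other vertex. If $n_3+2\beta>2$, then $2(n-1+\beta)>2n-n_3$, and
there are infinitely many orbits. Since $\Gamma$ has only finitely many automorphisms, it is not taut.
\end{proof}

\section{The formal neighbourhood of a node}

From now on $\Gamma$ is a tree of rational curves with valencies at most three and with one or two nodes. By minimality, all other
vertices have weight at least $2$. Let $Y$ be obtained from the desingularization by contracting the arms and the bridge.

Let $C\cong\PR^1$ be the image of a node of weight $b$. It has three special points $P_1,P_2,P_3$, and the chain at $P_i$ has invariants
$(m_i,q_i)$ as in \eqref{eq_mq}. If there is a second node, its image $C'$ meets $C$ at $P_3$. The \emph{piece} at $C$ is the completion
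of $Y$ along $C$, together with the ideal of $C'$ if there are two nodes. Its structure sheaf is filtered by the order of vanishing
along $C$. With $\ML=\MO_{\PR^1}(b)$, put
\[ \MR=\bigoplus_{n\ge0}\MR_n,\qquad \MR_n=\ML^{n}\Bigl(-\sum_i\ce{nq_i/m_i}P_i\Bigr),\qquad d_n=\deg\MR_n.\]
Let $V_i$ be the complement in $C$ of the two special points other than $P_i$. Choose a coordinate $x$ on $V_i$ vanishing at $P_i$, and a
generator $z$ of $\ML$ on $V_i$. By \eqref{eq_mq}, $\MR$ is over $V_i$ a localization of the algebra $k[\Lambda]$ of the chain at $P_i$,
where $\chi^u=z^{u_0}x^{u_1}$. At $P_3$ we mark the ideal spanned by the $\chi^u$ with $u_{s+1}>0$, if there are two nodes.

\begin{lem}\label{lem_local}
The associated graded algebra of a piece is $\MR$. Locally on $C$, the piece is isomorphic to $\widehat\MR=\prod\MR_n$ by isomorphisms
that induce the identity on $\MR$ and respect the marked ideal.
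\end{lem}
\begin{proof}
The degree $n$ part of the graded algebra lies in the $n$-th power of the conormal bundle $\ML$ of the node. By Lemma \ref{lem_toric} and
\eqref{eq_mq}, it consists of the sections vanishing to order at least $nq_i/m_i$ at $P_i$. After multiplying the $f_u$ by units, we may
assume that $f_u$ has leading term $z^{u_0}x^{u_1}$. On a small neighbourhood of $P_i$ in $C$, the map $\chi^u\mapsto f_u$ extends to a
filtered homomorphism from $\widehat\MR$. It is the identity on the graded algebras, hence an isomorphism. At the other points of $C$,
argue in the same way with $s=0$.
\end{proof}

We call a piece \emph{split} if it is globally isomorphic to the completion of its associated graded algebra. For $n\ge1$, let $\MA_n$ be
the sheaf of $k$-automorphisms $g$ of $\widehat\MR$ that preserve the marked ideal and for which $g-1$ raises the order by at least $n$.
Every piece is a twist of $\widehat\MR$ by a cocycle in $\MA_1$. Conversely, every such twist has the same toric singular points as
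$\widehat\MR$, and resolving them gives back the node with its three chains. We call all these twists pieces.

The leading part of $g-1$, for $g\in\MA_n$, is a derivation of $\MR$ of degree $n$ that preserves the marked ideal. We call it the
\emph{symbol} of $g$, and write $\MV_n$ for the sheaf of all such derivations. We say that the arm at $P_i$ \emph{has a root at $n$} if
$nq_i\equiv1 \pmod{m_i}$. The bridge is not an arm and has no roots. Let $\tau_n$ and $\omega_n$ be the numbers of tame and of wild arms
with a root at $n$.

\begin{lem}\label{lem_symbol}
The symbol map $\MA_n(V)\to\MV_n(V)$ is surjective with kernel $\MA_{n+1}(V)$ for every open $V\subset V_i$. There is an exact sequence
\begin{equation}\label{eq_V}
0\longrightarrow\MO_{\PR^1}(d_n+\omega_n)\longrightarrow\MV_n\longrightarrow\MO_{\PR^1}(d_n+\tau_n-1)\longrightarrow0 .
\end{equation}
\end{lem}
\begin{proof}
For $\nu\in N$ put $\del_\nu\chi^w=\nu(w)\chi^w$. Every derivation of $k[\Lambda]$ is a sum of terms $\chi^u\del_\nu$. Such a term
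preserves the ideal of the divisor belonging to $v_{s+1}$ if and only if $u_{s+1}\ge0$. It is regular along this divisor if and only if
$u_{s+1}\ge0$, or $u_{s+1}=-1$ and $\nu\in kv_{s+1}$. On an arm, an exponent with $u_0=n$ and $u_{s+1}=-1$ exists exactly when there is a
root at $n$.

So a section of $\MV_n$ over $V$ is a sum of derivations $\phi\del_\nu$ of two kinds. In the first, $\phi\in\MR_n(V)$ and $\nu$ is
integral. In the second, $\phi\in k\chi^u$ for the exponent $u$ of a root, and $\nu=v_{s+1}$. In both cases
\begin{equation}\label{eq_exp}
\chi^w\longmapsto\chi^w(1+\phi)^{\nu(w)}
\end{equation}
is a section of $\MA_n$ with symbol $\phi\del_\nu$. For the second kind, note that $w+ju\in\Lambda$ for $w\in\Lambda$ and
$0\le j\le w_{s+1}$. The statement about the kernel is clear.

Now restrict derivations to $\MO_C$. We have $\del_{v_0}=z\del_z$ and $\del_{v_1}=x\del_x$. For derivations of the first kind, the kernel
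is $\MR_n\del_{v_0}$ and the image is $\MR_n\otimes\Theta_C(-P_1-P_2-P_3)$. A root allows a simple pole at $P_i$ in the direction
$m_iv_1-q_iv_0$. This enlarges the image if $m_i\ne0$ in $k$, and the kernel otherwise.
\end{proof}

We read off from \eqref{eq_V}:
\begin{equation}\label{eq_coh}
\begin{aligned}
H^1(\MV_n)&=0 &&\text{if } d_n\ge0,\text{ or if } d_n=-1\text{ and }\tau_n\ge1;\\
H^1(\MV_n)&\ne0 &&\text{if } d_n=-1\text{ and }\tau_n=0;\\
H^0(\MV_n)&=0 &&\text{if } d_n=-1\text{ and }(\tau_n,\omega_n)=(1,0).
\end{aligned}
\end{equation}

\begin{lem}\label{lem_split}
\begin{enumerate}
\item If $H^1(\MV_n)=0$ for all $n\ge1$, then every piece is split.
\item If $H^1(\MV_n)\ne0$ and $H^0(\MV_j)=0$ for $1\le j<n$, then there is a piece that is not split.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take a cocycle in $\MA_n$ on a finite affine cover refining $\{V_i\}$. Its symbol is a coboundary. By Lemma \ref{lem_symbol} we can
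move the cocycle into $\MA_{n+1}$ by a cochain in $\MA_n$. These corrections converge.

(2) Represent a non-zero class by a cocycle on $\{V_1,V_2,V_3\}$. All pairwise intersections of the $V_i$ coincide, so it lifts to a
cocycle $(g_{ij})$ in $\MA_n$. If the twist is split, then $g_{ij}=g_i^{-1}g_j$ with $g_i\in\MA_1(V_i)$. The symbols of the $g_i$ in degrees
$1,\dots,n-1$ successively glue to global sections, so they vanish. Then $g_i\in\MA_n(V_i)$ and the class is zero, a contradiction.
\end{proof}

\section{Forks and graphs with one node}

For an arm with invariants $(m,q)$ put $\theta=1-q/m$. We have $\theta<1/2$ if and only if $c_1=2$ and $r\ge2$. Removing such a first
vertex keeps $m-q$ and lowers $1/\theta$ by one. So $\theta<1/j$ if and only if $r\ge j$ and $c_1=\dots=c_{j-1}=2$. In that case a root at
$j$ means $j(m-q)=m-1$, which is equivalent to $r=j$. Hence
\begin{equation}\label{eq_long}
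\text{an arm is $j$-long}\iff\theta<1/j\text{ and it is not a tame arm with a root at $j$.}
\end{equation}
A leaf $[m]$ has its roots at the integers $\equiv1\pmod m$. The arm $[2,c]$ has $\theta=(c-1)/(2c-1)$, and its roots are at the
integers $\equiv2\pmod{2c-1}$.

Fix a fork with arms $A_1,A_2$ and type $t$. For integers $a\ge1$ and $h$, put
\[\ell(a,h)=h-\ce{aq_1/m_1}-\ce{aq_2/m_2}=h-2a+\fl{a\theta_1}+\fl{a\theta_2}.\]
Let $\tau$ and $\omega$ count the tame and wild arms of the fork with a root at $a$. Let $\rho(a,h)\in\{0,1,2\}$ be the number of
non-negative integers in the pair $(\ell+\omega,\ \ell+\tau-1)$. Thus $\rho=2$ if and only if $\ell\ge1$, or $\ell=0$ and $\tau\ge1$.
Finally, let $y=(a_0,h_0)$ be the primitive vector with $a_0>0$ and $h_0=ta_0$. For $t=2,\frac32,\frac54,1$ it is
$(1,2),(2,3),(4,5),(1,1)$.

\begin{lem}\label{lem_fork}
\begin{enumerate}
\item If $h>ta$, then $\rho(a,h)=2$.
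\item If $a<a_0$ and $h\le ta$, then $\rho(a,h)=0$.
\item If $t\ne1$, then $\ell(y)=0$ and $\rho(y)=1$. If $t=1$, then $\rho(y)=1$ for two leaves and $\rho(y)=0$ otherwise.
\item Suppose $\rho(y)=1$. Then $\ell(2y)\ge0$, and $\rho(2y)=2$ if and only if the fork is not thin. For a thin fork,
$\rho(a,h)=0$ whenever $a<2a_0$ and $h<ta$.
\end{enumerate}
\end{lem}
\begin{proof}
First let $t=2$. Then (1) and (3) are immediate, and (2) is empty. We have $\ell(2y)=\fl{2\theta_1}+\fl{2\theta_2}$. By \eqref{eq_long},
$\rho(2y)<2$ if and only if both arms are $2$-long. In that case there are no roots at $1$, which gives the rest of (4).

Now let $A_1=[m_1]$ be a tame leaf. Then
\[\ell(a,h)=h-a-\delta(a),\qquad\text{where }\delta(a)=\ce{a/m_1}-\fl{a\theta_2}.\]
The function $\delta$ is subadditive. For (1) it suffices to show that, for each $a$, either $\delta(a)\le(t-1)a$, or
$\delta(a)\le(t-1)a+1$ and a tame arm has a root at $a$.

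We have $\ce{a/m_1}\le\fl{a/2}$ unless $a=1$, or $m_1=2$ and $a$ is odd. In these cases the excess is one and the leaf has a root. This
settles $t=3/2$, and also $t=1$ with $\theta_2\ge1/2$. In the remaining cases $A_2=[2,c]$ is tame.

If $m_1\ge3$, then $t=1$, $\delta(a)\le1$ and $\delta(3)\le0$. So $\delta(a)=1$ leaves three possibilities: $a\le2$; or
$a\equiv1\pmod3$ and $\delta(4)=1$, which forces $m_1=3$; or $a\equiv2\pmod3$ and $\delta(5)=1$, which forces $c=2$. Each time there is a
root at $a$.

If $m_1=2$, then $t=5/4$, and $\delta(a)=1$ for $a=1,2,3,4,6$. Hence $\delta(a)\le\ce{a/4}$ for all $a$, and $\delta(a)\le a/4$ for even
$a\ge4$. At all other $a$ there is a root. This proves (1).

Let $t=3/2$ or $5/4$. Then $\delta(a)=1$ for $a\le a_0$. Moreover $(\tau,\omega)=(1,0)$ for $a<a_0$, and $\tau=0$ for $a=a_0$. This gives
(2) and (3). For $t=1$ we have $\ell(y)=-1$, and the arms with a root at $1$ are the leaves. This gives (3).

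It remains to prove (4). For two leaves, $\ell(2,2)=0$, there are no roots at $2$, and $\ell(1,h)\le-2$ for $h<1$, while $\omega\le1$.
For $t=5/4$ we have $\ell(8,10)=\fl{8\theta_2}-2$. This is positive for $c\ge3$. For $c=2$ it is zero, and $A_2$ has a root at $8$.
For $t=3/2$ we have $\ell(4,6)=2-\ce{4/m_1}+\fl{4\theta_2}$. This is positive for $m_1\ge4$, and for $m_1=3$ the leaf has a root at $4$.
For $m_1=2$, \eqref{eq_long} shows that $\rho(4,6)<2$ if and only if $A_2$ is $4$-long. In that case, for $a\le3$, only the leaf can have
a root and $\delta(a)=\ce{a/2}$. So $h<3a/2$ gives $\ell\le-1$ and $\rho=0$.
\end{proof}

\begin{prop}\label{prop_one}
A tree with one node is taut over $k$ if and only if it satisfies \textup{(B)}.
\end{prop}
\begin{proof}
By Lemma \ref{lem_realize}, $\Gamma$ is taut if and only if every piece is split. We use Lemma \ref{lem_split} and \eqref{eq_coh}.

Assume (B), and let $A_1,A_2$ be the fork named there, or any fork if $b\ge3$. Then $d_n=\ell(n,h)$ for $h=n(b-1)+\fl{n\theta_3}$. If
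$b-1+\theta_3\ge t$, then $h+1>tn$. So $\rho(n,h+1)=2$, and $H^1(\MV_n)=0$ for all $n$.

The only case left is $b=2$ with tame arms $[2]$, $[2,c]$ and $[2,2,2,c']$. Here
\[ d_n=-\ce{n/2}+\fl{n\theta_2}+\fl{n\theta_3}\ \ge\ -\ce{n/2}+\fl{n/3}+\fl{n/5}\ \ge\ \frac{n-59}{30},\]
so $d_n\ge-1$. For odd $n$ the leaf has a root. The sequence $d_n$ is superadditive and $d_6,d_{10}\ge0$. So among even $n$ only
$2,4,8,14$ remain. The arm $A_2$ has a root at $2$, and $A_3$ has one at $4$. If $c=2$, then $A_2$ has roots at $8$ and $14$. If $c\ge3$,
then $d_8\ge0$ and hence $d_{14}\ge0$. Again all $H^1(\MV_n)$ vanish.

Now assume that (B) fails. We find an $n$ as in Lemma \ref{lem_split}(2). If $b=1$, then $d_1=-2$ and $\chi(\MV_1)=\tau_1+\omega_1-3$. So
either $H^1(\MV_1)\ne0$, or there are three leaves and $H^0(\MV_1)=0$. In the latter case $d_2=-1$ and $\tau_2=0$, and we take $n=2$.

Let $b=2$. If there is no tame leaf, take $n=1$. If there is one, then either both other arms are $2$-long, or there is a fork of type
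$5/4$ whose third arm is $4$-long. Take $n=2$ and $n=4$ respectively. In all three cases $d_1=\dots=d_n=-1$ and $\tau_n=0$, while
$(\tau_j,\omega_j)=(1,0)$ for $j<n$.
\end{proof}

\section{Gluing two nodes}

Let $\Gamma$ have two nodes. From now on $M,\Lambda,N,e,m,q$ refer to the bridge, and primes refer to the second node. For $u\in M$ put
\[ a(u)=u_0,\quad h(u)=b_0u_0-u_1,\qquad a'(u)=u_{s+1},\quad h'(u)=b_{s+1}u_{s+1}-u_s.\]
The pair $(a,h)$ identifies $M$ with $\Z^2$. So the first fork defines $\ell(u)$, $\rho(u)$ and a vector $y\in M$. Likewise the second
fork defines $\ell'(u)$, $\rho'(u)$ and $y'$. Put $f=h-ta$ and $f'=h'-t'a'$. By \eqref{eq_mq},
\begin{equation}\label{eq_f}
mf=\kappa a-a',\qquad mf'=\kappa'a'-a,\qquad\text{where }\kappa=m(b_0-t)-q,\quad\kappa'=m(b_{s+1}-t')-q'.
\end{equation}
The block of $Q$ belonging to the bridge is positive definite. Its orthogonal complement is spanned by $M$, and there the quadratic
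form is $af+a'f'$. So $Q$ is positive definite if and only if $\kappa>0$ and $\kappa\kappa'>1$. It is positive semidefinite and singular if
and only if $\kappa>0$ and $\kappa\kappa'=1$.

We first describe the leading terms of vector fields at $P_3$. Let $a(u)\ge1$. Let $\MV_u$ be the sheaf that agrees with $\MV_{a(u)}$
away from $P_3$ and is generated at $P_3$ by the $\chi^u\del_\nu$. Then $\MV_{u+e}=\MV_u(-P_3)$, and $\MV_n=\MV_u$ for the least
$u\in\Lambda$ with $a(u)=n$. The sequence \eqref{eq_V} holds for $\MV_u$ with $\ell(u)$ in place of $d_n$. It splits because $\tau\le2$, so
\begin{equation}\label{eq_Vu}
\MV_u\cong\MO_{\PR^1}(\ell(u)+\omega)\oplus\MO_{\PR^1}(\ell(u)+\tau-1).
\end{equation}
Let $L_u\subset N$ be the image of $H^0(\MV_u)$ in the fibre at $P_3$. For $a(u)=0$ put $L_u=0$. Define $L'_u\subset N$ in the same way
from the second node. By \eqref{eq_Vu} we have $\dim L_u=\rho(u)$.

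If $\ell(w)\ge0$, then $\MR$ has a section over $C\setminus P_3$ with leading term $\chi^w$ at $P_3$. Multiplying by it gives
\begin{equation}\label{eq_mult}
v_0\in L_w\quad\text{and}\quad L_u\subset L_{u+w}\qquad\text{if }\ell(w)\ge0.
\end{equation}

\begin{lem}\label{lem_leaves}
If the fork consists of two leaves and has type $1$, then $L_y$ is spanned by the linear form $m_1m_2h-(m_1+m_2)a$.
\end{lem}
\begin{proof}
Put $P_3,P_1,P_2$ at $x=0,1,\infty$, and let $z$ be a section of $\ML$ with divisor $b_0P_2$. Consider
\[ zx^{b_0-1}\Bigl(m_1m_2(x-1)\,x\del_x+\bigl(m_1(1-b_0m_2)(x-1)-m_2\bigr)z\del_z\Bigr).\]
Its polar part at $P_1$ has direction $m_1(x-1)\del_x-z\del_z$. Its polar part at $P_2$ has direction $m_2(b_0z\del_z-x\del_x)-z\del_z$.
These are the directions allowed by the two roots, so we have a section of $\MV_y$. Its value at $P_3$ is the given form, which is
non-zero in $N$ because one leaf is tame. Finally $\rho(y)=1$.
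\end{proof}

Let $G$ be the group of automorphisms of $k[[\Lambda]]$ that preserve both boundary branches. Its elements multiply each $\chi^w$ by a
unit. So $G=U\rtimes T$, where $T=\Hom(M,k^\times)$ and $U$ consists of the maps
\[ g\colon\chi^w\longmapsto\chi^w\Bigl(1+\sum_{u\in\Lambda\setminus0}c_u(g)(w)\,\chi^u\Bigr).\]
Let $H$ and $H'$ be the groups of global sections of $\MA_1$ for the two split pieces. Expansion at $P_3$ embeds them in $U$.

\begin{lem}\label{lem_cosets}
If there is a non-split piece at one of the nodes, then $\Gamma$ is not taut. Suppose that all pieces are split. Then $\Gamma$ is taut if
$U=HH'$, and it has infinitely many isomorphism classes of singularities if $H\backslash U/H'$ is infinite.
\end{lem}
\begin{proof}
By \eqref{eq_glue} and Lemma \ref{lem_realize}, a singularity with graph $\Gamma$ amounts to two pieces and a gluing isomorphism, and all
choices occur. This proves the first claim.

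An automorphism of a split piece that fixes $P_1,P_2,P_3$ acts on $\MR_n$ as $\lambda^n$ for some $\lambda\in k^\times$. So these
automorphisms form the group $HT_0$, where $T_0\subset T$ consists of the maps $u\mapsto\lambda^{a(u)}$. Up to isomorphisms fixing the
graph, the singularities are therefore classified by $HT_0\backslash G/T_0'H'$. The map $(a,a')\colon M\to\Z^2$ is injective with finite
cokernel. Hence $T=T_0T_0'$, and $T_0\cap T_0'$ is finite. So $H\backslash U/H'$ maps onto this set of double cosets with finite fibres.
The finitely many automorphisms of $\Gamma$ do not affect the conclusion.
\end{proof}

Write $w\le u$ if $u-w\in\Lambda$. The \emph{support} of $g\in U$ is the set of $u$ with $c_u(g)\ne0$. If $I\subset\Lambda\setminus0$
satisfies $I+\Lambda\subset I$, then the elements with support in $I$ form a normal subgroup $U(I)$. If $u$ is minimal in $I$, then
$c_u\colon U(I)\to N$ is a surjective homomorphism with kernel $U(I\setminus u)$, and it is invariant under conjugation by $U$. For
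$u\in\Lambda\setminus0$ let $I_u=\Lambda\setminus\{w\mid w<u\}$.

The next lemma says that automorphisms have the same leading terms as vector fields. It takes the place of the exponential map.

\begin{lem}\label{lem_lift}
Suppose $\kappa\ge0$. Then $H^1(\MV_n)=0$ for all $n\ge1$. For $u\in\Lambda\setminus0$ the following hold.
\begin{enumerate}
\item If $a(u)\ge1$, every $\xi\in H^0(\MV_u)$ is the symbol of an element of $H\cap U(u+\Lambda)$.
\item $c_u(H\cap U(I_u))=L_u$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\hat u$ be the least element of $\Lambda$ with $a(\hat u)=n$. Then $a'(\hat u-e)<0$, so $f(\hat u-e)>0$ by \eqref{eq_f}, and
$\rho(\hat u-e)=2$. This means that $\ell(\hat u)\ge0$, or that $\ell(\hat u)=-1$ and $\tau\ge1$. Hence $H^1(\MV_n)=0$.

(1) Let $n=a(u)$ and $\xi\ne0$. We claim that for each $j\ge2$ there is a $w\in u+\Lambda$ with $a(w)=jn$ and $H^1(\MV_w)=0$. If $A_i$ has a
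root at $n$, then $\ce{jnq_i/m_i}=j\ce{nq_i/m_i}-(j-\ce{j/m_i})$. So for $w_1,\dots,w_j\in M$ with $a(w_l)=n$ we have
\[ \ell(w_1+\dots+w_j)\ \ge\ \ell(w_1)+\dots+\ell(w_j)+\sum_{A_i\text{ has a root at }n}(j-\ce{j/m_i}),\]
and each term of the last sum is at least one. Since $\xi\ne0$, we have $\ell(u)+\tau+\omega\ge0$ by \eqref{eq_Vu}.

If $\ell(\hat u)\ge0$, then $w=u+(j-1)\hat u$ has $\ell(w)\ge0$. Otherwise $\ell(u)\le\ell(\hat u)=-1$ and $\tau\ge1$. Then $\xi\ne0$ forces
$\ell(u)=-1$, with roots on both arms. Take $w=ju$, so that $\ell(w)\ge j-\ce{j/m_1}-\ce{j/m_2}$. This is non-negative unless $m_1=m_2=2$
and $j$ is odd. In that case it is $-1$, and both arms are tame and have a root at $jn$. The claim follows from \eqref{eq_Vu}.

Consider the subsheaf of $\MA_n$ of automorphisms that preserve degrees modulo $n$ and lie in $U(u+\Lambda)$ at $P_3$. Its graded
quotients vanish in degrees not divisible by $n$. By \eqref{eq_exp}, the quotient in degree $jn$ is $\MV_w$ for the least $w\in u+\Lambda$
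with $a(w)=jn$, and symbols lift on each $V_i$. For $j\ge2$ this quotient contains the sheaf from the claim with finite colength, so it
has no $H^1$. Lift $\xi$ on each $V_i$. The lifts differ by a cocycle of order greater than $n$, which we remove as in
Lemma \ref{lem_split}(1).

(2) One inclusion follows from (1). For the other, let $g\in H\cap U(I_u)$ have a non-zero symbol $\xi$ in degree $n$. If $n>a(u)$, then
$c_u(g)=0$. Otherwise let $w$ be the least exponent of $\xi$ at $P_3$, so that $w\in I_u$ and $\xi\in H^0(\MV_w)$. If $w=u$, then
$c_u(g)\in L_u$. If $w\ne u$, then $w+\Lambda\subset I_u\setminus u$. Divide $g$ by a lift of $\xi$ as in (1). This raises $n$ and does
not change $c_u(g)$, so we conclude by induction.
\end{proof}

We say that $u\in\Lambda\setminus0$ is \emph{covered} if $L_u+L_u'=N$.

\begin{prop}\label{prop_cover}
Suppose $\kappa,\kappa'\ge0$.
\begin{enumerate}
\item If every $u\in\Lambda\setminus0$ is covered, then $\Gamma$ is taut.
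\item If some $u$ is not covered, and $L_w\cap L'_w=0$ for all $w$ with $0<w<u$, then there are infinitely many isomorphism classes of
singularities with graph $\Gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
All pieces are split by Lemmas \ref{lem_lift} and \ref{lem_split}, so we can use Lemma \ref{lem_cosets}.

(1) Enumerate $\Lambda\setminus0$ so that $a+a'$ is non-decreasing. Suppose that $u$ is the first exponent in the support of an element of
$U$. By Lemma \ref{lem_lift}(1) we can remove it by multiplying with elements of $H\cap U(u+\Lambda)$ on the left and of
$H'\cap U(u+\Lambda)$ on the right. We take the factor $1$ when $L_u=0$, respectively $L'_u=0$. For each value of $a(u)$ only finitely many
$L_u$ are non-zero, and likewise for the second node. So the products converge in $H$ and $H'$, and $U=HH'$.

(2) Let $g_1,g_2\in U(I_u)$, and suppose $g_2=gg_1g'^{-1}$ with $g\in H$ and $g'\in H'$. Then $g\equiv g'$ modulo $U(I_u)$. If
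$g\notin U(I_u)$, its support has a minimal element $w<u$. Then $g,g'\in U(I_w)$, and Lemma \ref{lem_lift}(2) gives
$0\ne c_w(g)=c_w(g')\in L_w\cap L_w'$, a contradiction. So $g,g'\in U(I_u)$, and $c_u(g_2)-c_u(g_1)\in L_u+L_u'$. Hence there are at least
as many double cosets as elements of $N/(L_u+L_u')$.
\end{proof}

\begin{prop}\label{prop_two}
A tree with two nodes is taut over $k$ if and only if it satisfies \textup{(C)}. In that case every $u\in\Lambda\setminus0$ is covered.
\end{prop}
\begin{proof}
\emph{The case $\kappa<0$.} Every $u\in\Lambda$ with $a(u)\ge1$ has $f(u)<0$. By Lemma \ref{lem_fork}(2) we get $H^0(\MV_n)=0$ for
$1\le n<a(y)$. Since $y\notin\Lambda$, we have $\MV_{a(y)}=\MV_y(-jP_3)$ with $j\ge1$. Since $\rho(y)<2$, this sheaf has a summand of degree
at most $-2$. By Lemma \ref{lem_split}(2) there is a non-split piece, and $\Gamma$ is not taut. The same holds if $\kappa'<0$.

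So let $\kappa,\kappa'\ge0$. Then $y,y'\in\Lambda$. By Lemma \ref{lem_fork}(1), every $u\in\Lambda$ with $f(u)>0$ or $f'(u)>0$ is covered.

\emph{The case $\kappa\kappa'>1$.} By \eqref{eq_f}, every $u\in\Lambda\setminus0$ has $f(u)>0$ or $f'(u)>0$. So $\Gamma$ is taut.

In the two remaining cases we use the following facts. By \eqref{eq_f}, if $\kappa\kappa'\le1$, no $w\in\Lambda$ has $f(w)>0$ and
$f'(w)>0$. Moreover
\begin{equation}\label{eq_below}
0<w<y\ \text{ and }\ L_w\ne0\quad\Longrightarrow\quad f(w)>0.
\end{equation}
Indeed, for $a(w)<a(y)$ this is Lemma \ref{lem_fork}(2). For $a(w)=a(y)$ we have $w=y-je$ with $j\ge1$, and $f(w)=j$.

\emph{The case $\kappa\kappa'<1$.} We have $a'(y)\,a(y')=\kappa\kappa'\,a(y)\,a'(y')<a(y)\,a'(y')$. So by symmetry we may assume
$a'(y)<a'(y')$. Lemma \ref{lem_fork}(2) for the second fork shows that $0<w\le y$ and $L'_w\ne0$ imply $f'(w)>0$. Since $f'(y)<0$, we get
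$L'_y=0$. As $\rho(y)<2$, the vector $y$ is not covered. For $0<w<y$ one of $L_w,L'_w$ vanishes, by \eqref{eq_below}. So $\Gamma$ is not
taut, by Proposition \ref{prop_cover}(2).

\emph{The case $\kappa\kappa'=1$.} Here $f'=-\kappa'f$ and $y=y'$. Every element of $\Lambda$ that is not a multiple of $y$ is covered. By
\eqref{eq_below} and its analogue for the second node, one of $L_w,L'_w$ vanishes for $0<w<y$. So if $y$ is not covered, $\Gamma$ is not
taut.

By Lemma \ref{lem_fork}(3), $y$ is covered if and only if (a) holds and the lines $L_y,L'_y$ are distinct. The line $L_y$ is spanned by $a$
if $t\ne1$, and by $m_1m_2\bigl((b_0-1/m_1-1/m_2)v_0-v_1\bigr)$ if $t=1$. Now $\det(v_0,v_{s+1})$, $\det(cv_0-v_1,v_{s+1})$ and
$\det(cv_0-v_1,c'v_{s+1}-v_s)$ are the determinants of the chains $[b_1,\dots,b_s]$, $[c,b_1,\dots,b_s]$ and $[c,b_1,\dots,b_s,c']$.
Eliminating two leaves from an intersection matrix gives the factor $m_1m_2$ and replaces $b_0$ by $b_0-1/m_1-1/m_2$. So the determinant
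of the two spanning forms is $\det\Gamma^*$. Thus $y$ is covered if and only if (a) and (b) hold.

Assume this. Then $\ell(2y),\ell'(2y)\ge0$ by Lemma \ref{lem_fork}(4). If one fork is not thin, then $2y$ is covered. If both are thin,
then $L_{2y}=kv_0$ and $L'_{2y}=kv_{s+1}$, and these span $N$ if and only if $m$ is prime to $p$. So $2y$ is covered if and only if (c)
holds. In that case \eqref{eq_mult} shows that all positive multiples of $y$ are covered, and $\Gamma$ is taut.

Suppose finally that (c) fails, and let $0<w<2y$ with $L_w\ne0$ and $L'_w\ne0$. The last statement of Lemma \ref{lem_fork}(4) gives
$f(w)\ge0$, as in \eqref{eq_below}, and likewise $f'(w)\ge0$. Hence $w=y$, where $L_y\cap L'_y=0$. So Proposition \ref{prop_cover}(2)
applies to $2y$, and $\Gamma$ is not taut.
\end{proof}

\section{The classification and the plumbing scheme}

We can now collect the results.

\begin{thm}\label{thm_main}
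The dual graph of a normal two-dimensional singularity is taut over $k$ if and only if all its vertices have genus zero and valency at
most three, and it satisfies one of the conditions \textup{(A)}, \textup{(B)}, \textup{(C)} of the introduction.
\end{thm}
\begin{proof}
Combine Lemma \ref{lem_toric} with Propositions \ref{prop_cycle}, \ref{prop_shape}, \ref{prop_one} and \ref{prop_two}.
\end{proof}

In particular, tautness depends only on $\Gamma$ and $p$. Different characteristics compare as follows.

\begin{cor}\label{cor_compare}
For a dual graph $\Gamma$ the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is taut over $\C$;
\item $\Gamma$ is taut in all but finitely many positive characteristics;
\item $\Gamma$ is taut in at least one positive characteristic.
\end{enumerate}
If these hold, every bad prime divides the determinant of an arm $[c]$, $[2,c]$ or $[2,2,2,c]$, of the bridge, or of the subgraph
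$\Gamma^*$ formed in characteristic zero.
\end{cor}
\begin{proof}
Suppose that $p$ divides none of these determinants. Then the types, thinness and $4$-longness are the same as in characteristic zero,
and (b) and (c) hold. This proves the last statement and (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is trivial.

Assume (3), and pass to characteristic zero, where all arms are tame. An arm that is not $4$-long remains so. The types $1$ and $5/4$ are
unchanged, and the other types can only decrease. So (B) is preserved. In case (C), if a type decreases, then $\kappa$ or $\kappa'$
increases and $Q$ becomes positive definite. Otherwise $Q$ and (a) are unchanged, while (b) and (c) hold automatically.
\end{proof}

\begin{ex}
The bad primes are $2$ for $D_n$, they are $2,3$ for $E_6$ and $E_7$, and $2,3,5$ for $E_8$, in agreement with \cite{Ar}. For a node of
weight $2$ with three leaves they are the prime divisors of $\gcd(m_1,m_2,m_3)$. So every prime is bad for some graph.
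\end{ex}

We turn to the conjectures in \cite[\S4]{Sc}. The plumbing scheme $P$ of a graph with multiplicities is a divisor $\sum n_iE_i$ on the
surface obtained by the standard plumbing. Assume that all $n_i$ are prime to $p$. Conjecture 4.1 of \cite{Sc} says that $P$ is determined
by its graph if and only if $H^1(P,\Theta_P)=0$. Conjecture 4.2 says that, for suitable large $n_i$, there are exactly
$1+h^1(P,\Theta_P)$ singularities with the given graph. If $\Gamma$ is taut, then $P$ is determined by its graph
\cite[Proposition 1.4]{Sc}. So both conjectures predict $H^1(P,\Theta_P)=0$ for taut graphs.

\begin{prop}\label{prop_plumbing}
Let $\Gamma$ be a tree with at least one node that is taut over $k$. Let all $n_i$ be at least $2$ and prime to $p$. Then
$H^1(P,\Theta_P)\ne0$ if and only if $\Gamma$ has two nodes and the determinant $m$ of the bridge is not prime to $p$.
\end{prop}
\begin{proof}
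Let $\FX$ be the completion of the ambient surface along $E$, and put $\MS=\Theta_\FX(-\log E)$. Since the $n_i$ are prime to $p$, we have
$\Theta_P=\MS/\Theta_\FX(-P)$. Since $n_i\ge2$, there are surjections $\MS\to\Theta_P\to\MS|_E$. They are surjective on $H^1$.

Suppose there are two nodes and $m=0$ in $k$. Let $B$ be the reduced curve formed by the nodes and the bridge. The degree of $\MS$ on a
component is $2$ minus its valency, so $\chi(\MS|_B)=0$. Along the bridge, $\MS=N\otimes\MO$. The Euler fields of the two nodes have the
values $v_0$ and $v_{s+1}$ there, and these are proportional by \eqref{eq_mq}. So they glue to a non-zero section of $\MS|_B$. Hence
$H^1(\MS|_B)\ne0$, and $H^1(P,\Theta_P)\ne0$.

In the other cases we show $H^1(\MS)=0$. Let $\pi$ contract the arms and the bridge. Near an arm, $\MS$ contains $N\otimes\MO$ with
quotient supported on the curve germ $E_{s+1}$. It follows that $R^1\pi_*\MS=0$. On an arm, the conditions $u_0\ge1$ and $u_{s+1}\ge-1$
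imply $u_1,\dots,u_s\ge0$. So on a split piece $\pi_*\MS$ becomes $\prod_{n\ge0}\MV_n$, where $\MV_0\cong\MO\oplus\MO(-1)$ has the Euler field
as its section. We have seen that $H^1(\MV_n)=0$ for all $n$ when $\Gamma$ is taut. This settles the case of one node.

For two nodes, \eqref{eq_glue} identifies $H^1(\MS)$ with the cokernel of
\[ \prod_{n\ge0}H^0(\MV_n)\ \oplus\ \prod_{n\ge0}H^0(\MV'_n)\longrightarrow N\otimes k[[\Lambda]].\]
If $m\ne0$ in $k$, the two Euler fields span the constant terms. Every other exponent is covered, by Proposition \ref{prop_two}. So the map
is surjective.
\end{proof}

\begin{ex}
Let $p$ be a prime. Take two nodes of weight $4$, four leaves $[2]$, and the bridge $[p]$. This graph is rational with reduced
fundamental cycle. The matrix $Q$ is positive definite, so the graph is taut in every characteristic. In characteristic $p$,
however, $H^1(P,\Theta_P)\ne0$ and $H^1(\MS)\ne0$. So both conjectures fail, and so does the necessity in \cite[Theorem 9.1]{Wa}. The reason
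is visible in Lemma \ref{lem_cosets}: the map $T_0\times T_0'\to T$ is surjective but inseparable.

Conjecture 4.2 also fails in the other direction for graphs that are taut over $\C$. Take two nodes of weight $3$, four arms $[2,2]$, and a
bridge of $p-1$ vertices of weight $2$. Then $\kappa=\kappa'=1$ and $\det\Gamma^*=p$. This graph is taut in every characteristic other than
$p$. In characteristic $p$ it carries infinitely many singularities, by Proposition \ref{prop_cover}(2).
\end{ex}

\section{Open questions}

Theorem \ref{thm_main} decides when a graph carries exactly one singularity. We have not determined which graphs carry finitely many in
positive characteristic; over $\C$ this was done in \cite{La}. Both counterexamples above have two nodes. It remains open here whether the
count $1+h^1(P,\Theta_P)$ is correct, in the bad characteristics, for the graphs with one node that are taut over $\C$. The computations
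in \cite[\S4]{Sc} confirm it for $D_4,\dots,D_7$ and $E_6,E_7,E_8$.

\begin{thebibliography}{EGA}

\bibitem[Ar]{Ar} M.~Artin, \emph{Coverings of the rational double points in characteristic $p$}, in: Complex analysis and algebraic
geometry, Iwanami Shoten, Tokyo, 1977, 11--22.

\bibitem[De]{De} M.~Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{3} (1970), 507--588.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES
\textbf{11} (1961).

\bibitem[Gr]{Gr} H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem[La]{La} H.~B.~Laufer, \emph{Taut two-dimensional singularities}, Math. Ann. \textbf{205} (1973), 131--164.

\bibitem[LN]{LN} Y.~Lee and N.~Nakayama, \emph{Simply connected surfaces of general type in positive characteristic via deformation
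theory}, Proc. London Math. Soc. (3) \textbf{106} (2013), 225--286.

\bibitem[Li]{Li} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math.
IH\'ES \textbf{36} (1969), 195--279.

\bibitem[PS]{PS} H.~Park and D.~Shin, \emph{Quiver representations and a sharp cohomological criterion for taut surface singularities},
arXiv:2610.25654.

\bibitem[Pi]{Pi} H.~Pinkham, \emph{Normal surface singularities with $\C^*$ action}, Math. Ann. \textbf{227} (1977), 183--193.

\bibitem[Sc]{Sc} F.~Sch\"uller, \emph{On taut singularities in arbitrary characteristics}, arXiv:1303.6128.

\bibitem[Ta]{Ta} Y.~Tanaka, \emph{On tautness of two-dimensional $F$-regular and $F$-pure rational singularities}, arXiv:1502.07236.

\bibitem[Wa]{Wa} J.~Wahl, \emph{The number of equisingular moduli of a rational surface singularity}, arXiv:1603.07935.

\end{thebibliography}

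\end{document}
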